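\documentclass[aps,prd,onecolumn,nofootinbib,notitlepage,11pt]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\newcommand{\dd}{{\rm d}}
\newcommand{\meff}{\mu_{\rm eff}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bB}{\bm{B}}
\newcommand{\bD}{\bm{D}}
\newcommand{\bE}{\bm{E}}
\newcommand{\bk}{\bm{k}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\Lie}{\mathsf{L}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Spontaneous vectorization of compact stars without a ghost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In spontaneous scalarization, a tachyonic instability makes a scalar field
grow in compact stars. In the models proposed for doing the same with a
vector field, the tachyon comes with a ghost or a gradient instability.
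We show that this can be avoided by coupling a Proca field to the baryon
current. On a static star, the resulting nonlinear vector equations are
symmetric hyperbolic and causal at every field amplitude. For strong enough
coupling the star has a finite, nonzero number of growing modes, nonlinear
terms bound the growth, and stable vectorized ground states exist. For weak
backreaction we prove that the full Einstein--fluid--vector system is
locally well posed in the stellar interior and has self-gravitating
vectorized stars. We also show that, among Lagrangians built from the vector
and its field strength, only two terms can produce a ghost-free tachyon on a
static spherical background. Neither arises from couplings to the metric,
the curvature or the energy-momentum tensor.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Observations of neutron stars can reveal fields that leave no trace in the
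Solar System. The standard example is the spontaneous scalarization of
Damour and Esposito-Far\`ese~\cite{DEF,Review}. There, stars of general
relativity (GR) remain solutions, but scalar perturbations obey
$(\Box-\meff^2)\delta\varphi=0$ with an effective mass squared that is
negative in dense matter. A few long-wavelength modes grow, nonlinear terms
stop the growth, and a scalarized star of lower energy exists. The equations
are hyperbolic throughout.

Ramazano\u{g}lu~\cite{Ramazanoglu} proposed a vector version, in which a
Proca field of bare mass $m$ obeys
\begin{equation}
\nabla_\mu F^{\mu\alpha}=z\,m^2A^\alpha ,
\label{eq:old}
\end{equation}
with $z=1$ in vacuum and $z<0$ in dense matter. Models with curvature and
disformal couplings followed~\cite{Annulli,Minamitsuji,Barton}. Silva,
Coates, Ramazano\u{g}lu and Sotiriou~\cite{Silva} then showed that the
kinetic term of the monopole mode of Eq.~\eqref{eq:old} is proportional to
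$1/z$, so that a ghost appears wherever the mass squared is negative. They
found the same problem in related models and suggested that a general no-go
theorem might hold. Garcia-Saenz, Held and Zhang~\cite{GHZ} had found ghost
and gradient instabilities in generalized Proca theories.

Later work strengthened this picture. The vectorized stars of
Ref.~\cite{Ramazanoglu} are themselves unstable~\cite{Demirboga}, and even
simple vector self-interactions lose hyperbolicity at finite
amplitude~\cite{Mou,Clough,Coates}. Chiang, Garcia-Saenz and
Sang~\cite{Chiang} proved, in the eikonal approximation, a no-go theorem for
curvature couplings on a class of type D spacetimes that includes Kerr. They
noted that finite-density effects lie outside its scope. Most recently,
\"Ozinan and Ramazano\u{g}lu~\cite{Ozinan} obtained vector growth without
pathologies by replacing the tachyon with a parametric resonance. Their
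clouds are driven by stellar oscillations and decay when these end.

Can a \emph{static} star then vectorize through a tachyon, with a well-posed
evolution and a permanent vectorized state? Here we show that it can. The
analyses above assume that the quadratic Lagrangian contains no term mixing
$A_\mu$ with $F_{\mu\nu}$. A star has a baryon current, which allows one:
$u^\mu A^\nu F_{\mu\nu}$, where $u^\mu$ is the fluid velocity. We use it to
build a covariant theory in which \emph{the effective mass squared becomes
negative while all kinetic and gradient terms keep their signs}. To our
knowledge this is the first model of spontaneous vectorization with this
property. We also extend the no-go results, for static spherical
backgrounds, to all such mixing terms, and find that exactly two escape.

Healthy growth of vector fields is known in other settings. Charged vectors
condense in a strong magnetic field, for instance around magnetic black
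holes~\cite{LNW}. Closer to our construction, a time-dependent kinetic
function amplifies vector fields during inflation without
ghosts~\cite{Ratra,DKW}. Our coupling reproduces that effect with
time-independent coefficients.

In Secs.~\ref{sec:theory} and~\ref{sec:field_eqs} we introduce the model and
put its equations in symmetric hyperbolic form. In Sec.~\ref{sec:pert} we
exhibit the tachyon, and in Sec.~\ref{sec:nonlinear} we find the vectorized
states. In Sec.~\ref{sec:nogo} we classify the couplings that can do this.
Section~\ref{sec:conclusions} summarizes the results and their limits.
Backreaction is treated in Appendices~\ref{app:coupled}
and~\ref{app:stars}.

We set $c=G=1$ and use the signature $(-,+,+,+)$.

\section{A model for spontaneous vectorization with a current coupling}
\label{sec:theory}

Matter is a perfect fluid with conserved baryon current $J^\mu=nu^\mu$. Its
energy density $\varepsilon(n)$ is smooth, with $\varepsilon'>0$ and
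$\varepsilon''>0$, for $n>0$. As usual, $J^\mu$ is varied by displacing the
flow lines~\cite{AC}. The action is
\begin{align}
S&=\int\dd^4x\sqrt{-g}\left[\frac{R}{16\pi}-\varepsilon(n)+\cL\right],
\label{eq:action}\\
\cL&=-\tfrac14F_{\mu\nu}F^{\mu\nu}-\tfrac12m^2A_\mu A^\mu
-\gamma\,u^\mu A^\nu F_{\mu\nu}
+\gamma^2\left[\tfrac12(u^\mu A_\mu)^2+s\right],
\label{eq:L}
\end{align}
where $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$ and
\begin{equation}
s=a\sqrt{a^2+(g^{\mu\nu}+u^\mu u^\nu)A_\mu A_\nu}-a^2,
\qquad
\gamma=\beta\,\chi(n).
\end{equation}
The constants $m$, $a$ and $\beta$ are positive. The function $\chi$ is
smooth, vanishes for $n\leq n_0$ and is positive for $n>n_0$, where $n_0>0$
may be as small as we like. At lower densities, and in particular near the
surface of a star, the theory is GR with a free Proca field.

The term linear in $\gamma$ will drive the instability. The function $s$ is
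quadratic for small fields but grows only linearly for large ones, and this
will quench it. The term $(u^\mu A_\mu)^2$ will keep the longitudinal mode
subluminal.

Since $\cL$ is even in $A_\mu$ and vanishes at $A_\mu=0$, every GR solution
solves the theory. Linear vector perturbations decouple exactly from those
of the metric and the fluid. Moreover, if we measure $A_\mu$ in units of
$a$, then $a$ appears only as an overall factor $a^2$ in $\cL$. The
nonlinear test-field equations are therefore the $a\to0$ limit of the
theory, and $a^2$ measures the backreaction.

\section{The field equations}
\label{sec:field_eqs}

Our background is any Tolman--Oppenheimer--Volkoff star of finite radius
with central density above $n_0$,
\begin{equation}
\dd s^2=-N^2\dd t^2+\Lambda^2\dd r^2+r^2\dd\Omega^2,
\qquad \Lambda=(1-2\mu/r)^{-1/2},
\label{eq:metric}
\end{equation}
where $\mu(r)$ is the mass function and $0<N_c=N(0)\leq N\leq1$. Bold
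symbols denote spatial vectors. Dot products, $\nabla$, $\dv$, $\curl$ and
the volume element $\dd V$ refer to the spatial metric.

Let $\bA$ be the spatial part of $A_\mu$, and define $\varphi=A_t/N$,
$\bE=(\dot\bA-\nabla A_t)/N$ and $\bB=\curl\bA$. Then
$u^\mu A^\nu F_{\mu\nu}=\bA\cdot\bE$, and completing the square gives
\begin{equation}
\cL=\tfrac12|\bE-\gamma\bA|^2-\tfrac12\bB^2+\tfrac12M^2\varphi^2-W(\bA),
\label{eq:L31}
\end{equation}
with
\begin{equation}
M^2=m^2+\gamma^2,\qquad W=\tfrac12M^2\bA^2-\gamma^2s .
\end{equation}
For constant $\gamma$ in flat space, $\bE-\gamma\bA$ is $e^{\gamma t}$ times
the electric field of $e^{-\gamma t}A_\mu$. This is the link with
Refs.~\cite{Ratra,DKW}. In a star $\gamma u_\mu$ is not a gradient, and the
coupling cannot be removed in this way.

We write $W'$ and $W''$ for the gradient and Hessian of $W$ with respect to
$\bA$. The Hessian of $s$ has eigenvalues $(1+\bA^2/a^2)^{-1/2}$ (twice) and
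$(1+\bA^2/a^2)^{-3/2}$. Hence, for all $\bA$,
\begin{equation}
m^2\leq W''\leq M^2,
\label{eq:convex}
\end{equation}
and $W=\frac12m^2\bA^2+O(|\bA|^4)$ for small fields.

The momentum conjugate to $\bA$ is $\bD=\bE-\gamma\bA$. Varying $A_t$ gives
$\varphi=-q/M^2$, where $q=\dv\bD$. Thus $A_t$ can always be eliminated, and
the field has three degrees of freedom. The Hamiltonian is
\begin{equation}
H=\int N\cH\,\dd V,\qquad
\cH=\cH_0+\gamma\,\bA\cdot\bD,\qquad
\cH_0=W+\frac{q^2}{2M^2}+\frac{\bD^2+\bB^2}{2}.
\label{eq:H}
\end{equation}
With $\Gamma=N\gamma$, Hamilton's equations and their curl and divergence
are
\begin{subequations}
\label{eq:eom}
\begin{align}
\dot\bA&=-\nabla(Nq/M^2)+N\bD+\Gamma\bA,\\
\dot\bD&=-\curl(N\bB)-NW'-\Gamma\bD,\\
\dot\bB&=\curl(N\bD)+\Gamma\bB+\nabla\Gamma\times\bA,\\
\dot q&=-\dv(NW')-\Gamma q-\nabla\Gamma\cdot\bD .
\end{align}
\end{subequations}
We may treat $U=(\bA,q,\bD,\bB)$ as ten independent unknowns. The
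constraints are preserved, because
$\partial_t(\bB-\curl\bA)=\Gamma(\bB-\curl\bA)$ and
$\partial_t(q-\dv\bD)=-\Gamma(q-\dv\bD)$.

The key point is that \emph{the terms with $\Gamma$ contain no derivatives
of $U$}. The indefinite term $\gamma\bA\cdot\bD$ enters the energy but not
the principal part. Indeed, with $Q=\partial\cH_0/\partial U$,
Eqs.~\eqref{eq:eom} read $\dot U=N\mathsf S^j\nabla_jQ+\dots$, where the
dots are undifferentiated terms and
\begin{equation}
k_j\mathsf S^jQ=(-\bk\,Q_q,\ -\bk\cdot Q_A,\ -\bk\times Q_B,\ \bk\times Q_D).
\label{eq:symbol}
\end{equation}
This map is symmetric. Multiplying by the Hessian
$\mathsf H=\partial^2\cH_0/\partial U^2={\rm diag}(W'',M^{-2},1,1)$, as in
Ref.~\cite{FL}, we obtain
\begin{equation}
\mathsf H\,\dot U=N\,\mathsf H\mathsf S^j\mathsf H\,\nabla_jU+\dots
\end{equation}
By Eq.~\eqref{eq:convex}, $\mathsf H$ is positive definite, with bounds that
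do not depend on $U$. The nonzero characteristic speeds along a unit vector
$\bk$ are $\pm1$ for $(\bD,\bB)$ and $\pm c_L$ for $(\bA,q)$, where
\begin{equation}
\frac{m^2}{M^2}\leq c_L^2=\frac{\bk\cdot W''\bk}{M^2}\leq1 .
\end{equation}

We conclude that \emph{for all $m$, $a$ and $\beta$, and at every field
amplitude, the test-field equations are symmetric hyperbolic and causal}.
Such systems have unique local solutions, depending continuously on the data
in the Sobolev space $H^3$, wherever their coefficients are
smooth~\cite{Kato}. At the stellar surface, where the metric has limited
smoothness, the equations are those of a free Proca field.

\section{Perturbative analysis}
\label{sec:pert}

\subsection{Linearized field equations}

To linearize Eqs.~\eqref{eq:eom} we replace $W'$ by $m^2\bA$. For constant
$\gamma$ in flat space, each polarization obeys $\dot A=KD+\gamma A$ and
$\dot D=-LA-\gamma D$, so that $\omega^2=KL-\gamma^2$. Here
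$(K,L)=(1,k^2+m^2)$ for transverse waves and $(K,L)=(1+k^2/M^2,m^2)$ for
longitudinal ones. Therefore
\begin{equation}
\omega_T^2=k^2+\meff^2,\qquad
\omega_L^2=\frac{m^2}{M^2}k^2+\meff^2,\qquad
\meff^2=m^2-\gamma^2 .
\end{equation}
All three polarizations have the same effective mass, and it is tachyonic
for $\gamma>m$. We now confirm this on the star, with no short-wavelength
approximation.

\subsection{Monopolar even-parity sector}

This is the sector in which Ref.~\cite{Silva} found the ghost. Let $A$ and
$D$ be the orthonormal radial components, let $\Phi=r^2D$, and define $x$ by
$\dd x=\Lambda\,\dd r/N$. Then $\bB=0$, $q=\partial_x\Phi/(Nr^2)$ and
$\dd V=4\pi r^2N\dd x$. In the quadratic part of the action
$\int\dd t\,\dd V(D\dot A-N\cH)$, the field $A$ appears, after an
integration by parts, only through
$-A(\dot D+\Gamma D)-\frac12Nm^2A^2$. Integrating it out gives
$(\dot D+\Gamma D)^2/(2Nm^2)$, whose cross term is a total time derivative.
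We are left with
\begin{equation}
S_2=\frac{2\pi}{m^2}\int\frac{\dd t\,\dd x}{r^2}
\left[\dot\Phi^2-\frac{m^2}{M^2}(\partial_x\Phi)^2-N^2\meff^2\Phi^2\right].
\label{eq:monopole}
\end{equation}
The kinetic and gradient terms have the healthy sign everywhere, and nothing
is singular where $\meff^2$ crosses zero.

The mode equation is of Sturm--Liouville type, with continuous spectrum
$\omega^2\geq m^2$. A growing mode exists if and only if
\begin{equation}
\int\frac{\dd r}{r^2}\left[\frac{m^2N}{M^2\Lambda}\Phi'^2
-N\Lambda(\gamma^2-m^2)\Phi^2\right]<0
\label{eq:rayleigh}
\end{equation}
for some $\Phi$, where $\Phi'=\partial_r\Phi$. Suppose that
$\gamma\geq\gamma_1>m$ for $r\leq r_1$. Take $\Phi=r^2j_1(kr)$ in that ball
and $\Phi=0$ outside, where $kr_1=4.493\ldots$ is the first positive zero of
the spherical Bessel function $j_1$. Then
$\int\Phi'^2r^{-2}\dd r=k^2\int\Phi^2r^{-2}\dd r$. Using $N/\Lambda\leq1$
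and $N\Lambda\geq N_c$, we see that Eq.~\eqref{eq:rayleigh} holds when
$m^2k^2/(m^2+\gamma_1^2)<N_c(\gamma_1^2-m^2)$. Thus \emph{the GR star has an
exponentially growing monopole mode whenever}
\begin{equation}
\gamma_1^4>m^4+\frac{20.2\,m^2}{N_c\,r_1^2}.
\label{eq:criterion}
\end{equation}
For any given star this holds at large enough $\beta$. For example, with
$r_1=8$~km, $N_c=0.6$ and $m^{-1}=10$~km (a mass of about
$2\times10^{-11}$~eV), it suffices that $\gamma_1^{-1}\leq3.6$~km.

\subsection{Odd-parity sector}

For odd-parity modes $q=0$, and Eqs.~\eqref{eq:eom} give
$\ddot\bA=-N\curl(N\curl\bA)-N^2\meff^2\bA$. With
$(A_\theta,A_\phi)=w(t,r)(\csc\theta\,\partial_\phi,
-\sin\theta\,\partial_\theta)Y$, where $Y$ is a spherical harmonic of degree
$\ell\geq1$, this becomes
\begin{equation}
\ddot w=\partial_x^2w-N^2\left[\frac{\ell(\ell+1)}{r^2}+\meff^2\right]w .
\end{equation}
This is the odd-parity equation of Ref.~\cite{Silva}, with $zm^2$ replaced
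by $\meff^2$. The model keeps the odd-parity tachyon of Eq.~\eqref{eq:old}
and removes its monopole ghost.

\subsection{All multipoles}
\label{sec:all}

To control all modes at once, let $X$ be the Hilbert space of pairs
$(\bA,\bD)$ for which $\bA$, $\bD$, $\bB=\curl\bA$ and $q=\dv\bD$ are square
integrable. The quadratic part of the energy is $H_2=\|U\|^2+I$, where
\begin{equation}
\|U\|^2=\frac12\int N\left(m^2\bA^2+\frac{q^2}{M^2}+\bD^2+\bB^2\right)\dd V,
\qquad
I=\int\Gamma\,\bA\cdot\bD\,\dd V .
\end{equation}
Without the $\Gamma$ terms the linearized evolution conserves $\|U\|$. Those
terms are a bounded operator on $X$, and with them
\begin{equation}
\frac{\dd}{\dd t}\|U\|^2=\int N\left[
\Gamma\Big(m^2\bA^2+\bB^2-\bD^2-\frac{q^2}{M^2}\Big)
+\bB\cdot(\nabla\Gamma\times\bA)-\frac{q}{M^2}\nabla\Gamma\cdot\bD\right]\dd V .
\end{equation}
Since $2m|\bA||\bB|\leq m^2\bA^2+\bB^2$, $2|q||\bD|/M\leq q^2/M^2+\bD^2$ and
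$M\geq m$, we find
\begin{equation}
\|U(t)\|\leq e^{\lambda|t|}\|U(0)\|,\qquad
\lambda=\max\Gamma+\frac{\max|\nabla\Gamma|}{2m}.
\label{eq:growth}
\end{equation}

Next we use the div--curl lemma~\cite{Murat,Tartar}. It states that if
$\bA_j$ and $\bD_j$ converge weakly in $L^2$, with $\curl\bA_j$ and
$\dv\bD_j$ bounded in $L^2$, then $\bA_j\cdot\bD_j$ converges as a
distribution to the product of the limits. Because $\Gamma$ is smooth and
has compact support, $I$ is continuous along weakly convergent sequences in
$X$.

Suppose that $H_2\leq0$ on an infinite-dimensional subspace. An orthonormal
sequence in it would have $I\leq-1$. It would also converge weakly to zero,
so that $I\to0$, a contradiction. Now $H_2$ vanishes on any real
superposition of growing modes, because it is conserved and the modes decay
as $t\to-\infty$. Hence \emph{there are only finitely many growing modes,
counting all multipoles together, and no perturbation grows faster than
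$e^{\lambda t}$}. A ghost or a gradient instability would instead give
negative energy at arbitrarily short wavelengths.

\section{Quenching the tachyon}
\label{sec:nonlinear}

\subsection{Vectorized ground states}
\label{sec:ground}

Fix the star and vary $\beta$. If $H_2[U]<0$, then $I<0$, and $H_2[U]$
decreases as $\beta$ increases at fixed $U$. The values of $\beta$ for which
$H_2$ takes negative values therefore form an open interval
$(\beta_c,\infty)$. Equation~\eqref{eq:criterion} shows that $\beta_c$ is
finite. Also $\beta_c\geq m/\max\chi$, since $H_2\geq0$ if $\gamma\leq m$
throughout the star.

The full nonlinear energy is
\begin{equation}
H=\|U\|^2+I+P,\qquad
P=\int N\gamma^2\left(\tfrac12\bA^2-s\right)\dd V ,
\label{eq:split}
\end{equation}
where $P$ is nonnegative, convex and continuous on $X$. Static solutions of
finite energy, understood in the weak sense, are the critical points of $H$.
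Varying $H$ along $U$ itself shows that they satisfy
\begin{equation}
2H_2[U]+\int N\gamma^2\bA^2\left[1-(1+\bA^2/a^2)^{-1/2}\right]\dd V=0 .
\end{equation}
For $\beta\leq\beta_c$ both terms are nonnegative, so both vanish. Then
$\gamma\bA=0$, hence $I=0$, and hence $U=0$.

For any $\beta$ we have $s\leq a|\bA|$, and so
$\gamma^2s\leq\frac14m^2\bA^2+a^2\gamma^4/m^2$. This gives
\begin{equation}
\cH\geq\tfrac12|\bD+\gamma\bA|^2+\tfrac14m^2\bA^2+\frac{q^2}{2M^2}
+\tfrac12\bB^2-\frac{a^2\gamma^4}{m^2}.
\end{equation}
Therefore
\begin{equation}
H\geq c_1\|U\|^2-c_2a^2 ,
\label{eq:coercive}
\end{equation}
with positive constants that do not depend on $a$. By energy conservation, a
small seed cannot grow beyond $\|U\|=O(a)$.

Let $U_j$ be a minimizing sequence for $H$. It is bounded by
Eq.~\eqref{eq:coercive}, so a subsequence converges weakly to some $U$. In
Eq.~\eqref{eq:split}, $I$ converges, while $\|\cdot\|^2$ and $P$ are weakly
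lower semicontinuous. So $U$ is a minimizer. Moreover $\|U_j\|\to\|U\|$,
since otherwise $H[U]$ would lie below the infimum. The convergence is
therefore strong. For $\beta>\beta_c$ the minimum is negative, because
$H[\epsilon U]/\epsilon^2\to H_2[U]$ as $\epsilon\to0$ for every $U$, by
dominated convergence.

Stability now follows by the argument of Cazenave and Lions~\cite{CL}. Let
$\mathcal G$ be the set of minimizers, which is compact. For each
$\epsilon>0$ there is a $\delta>0$ such that $H[U]<\min H+\delta$ implies
${\rm dist}(U,\mathcal G)<\epsilon$. Otherwise some minimizing sequence
would stay away from $\mathcal G$. Since $H$ is continuous, data close to
$\mathcal G$ stay close to it in any evolution that does not increase $H$.
This includes smooth solutions, which conserve $H$, and any dissipative
continuation past a shock.

We have shown the following for the test field. \emph{Static vectorized
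solutions of finite energy exist if and only if $\beta>\beta_c$. In that
case the ground states are vectorized, have lower energy than the GR state,
and form a set that is nonlinearly stable in the energy norm, with no
symmetry imposed on the perturbations.}

\subsection{Backreaction}
\label{sec:back}

The coupling involves $n$ and $u^\mu$, so it changes the principal part of
the fluid equations. We must check that this does not bring the pathology
back. In Appendix~\ref{app:coupled} we prove the following for any star and
any $m$ and $\beta$. \emph{Fix a compact part of the stellar interior and a
constant $K$. For all small enough $a$, the full Einstein--fluid--vector
system is symmetric hyperbolic there, for all states with
$|A_\mu|,|F_{\mu\nu}|\leq Ka$ whose metric and fluid variables lie in a
fixed neighborhood of those of the star.} As $K$ is arbitrary, this covers
the nonlinear regime of the vector field.

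In Appendix~\ref{app:stars} we prove that \emph{if a GR star has a growing
monopole mode, then for all small enough $a$ the full theory has a static,
spherical, asymptotically flat vectorized star with the same central
density}. These stars lie in the domain of hyperbolicity just described,
unlike the vectorized stars examined in Ref.~\cite{Demirboga}. As $a\to0$
their vector profile tends to the test-field state of least energy among
spherical configurations, which is unique up to sign.

\section{Which couplings avoid the ghost?}
\label{sec:nogo}

Consider any static background and the most general Lagrangian quadratic in
$A_\mu$ and $F_{\mu\nu}$,
\begin{equation}
\cL_2=-\tfrac14\mathcal K^{\mu\nu\rho\sigma}F_{\mu\nu}F_{\rho\sigma}
+\mathcal C^{\rho\mu\nu}A_\rho F_{\mu\nu}
-\tfrac12\mathcal M^{\mu\nu}A_\mu A_\nu ,
\label{eq:general}
\end{equation}
with time-independent coefficients. Define
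$\bD=\partial\cL_2/\partial\bE$ and $q=-\partial\cL_2/\partial\varphi$. We
assume that these relations can be solved for $\bE$ and $\varphi$, as they
can for a Proca field. The $A_t$ equation is again $q=\dv\bD$, and the
energy is $\int N\cH_2\,\dd V$, where $\cH_2$ is a quadratic form in $U$.

To probe short wavelengths, take a cutoff function $f$ supported near a
point, let $\Psi=\epsilon f\sin(k_ix^i/\epsilon)$, and set
$\bA=\alpha\nabla\Psi+\bm b\,\Psi$ and
$\bD=\curl(\bm d\,\Psi)+\zeta\bk\Psi$. Then
\begin{equation}
U=(\alpha\bk,\ \zeta\bk^2,\ \bk\times\bm d,\ \bk\times\bm b)\,
f\cos(k_ix^i/\epsilon)+O(\epsilon).
\end{equation}
As $\bk$, $\alpha$, $\zeta$, $\bm b$ and $\bm d$ vary, these amplitudes fill
the cone
\begin{equation}
\mathcal W=\{U:\ \bA\cdot\bD=\bA\cdot\bB=0\},
\end{equation}
which is the wave cone of Ref.~\cite{Tartar}. If $\cH_2$ is negative
somewhere on $\mathcal W$, there are wave packets of negative energy and
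arbitrarily short wavelength. This is a ghost or a gradient instability. We
therefore call the theory \emph{healthy} if $\cH_2>0$ on
$\mathcal W\setminus\{0\}$ at every point. This also excludes the degenerate
marginal case. For Eq.~\eqref{eq:old} the condition is $z>0$, while our
model always satisfies it.

Suppose first that $\mathcal C=0$. Then $\cH_2$ is the sum of a form in
$(\bA,q)$ and a form in $(\bD,\bB)$. Both subspaces lie in $\mathcal W$, so
a healthy $\cH_2$ is positive definite. A growing mode with finite,
conserved energy must have zero energy, so none exists. This gives the no-go
statement of Refs.~\cite{Silva,GHZ} on every static background.

Now allow any $\mathcal C$, and let the background and the coefficients be
spherically symmetric. At each point $\cH_2$ is invariant under rotations
about the radial direction. Split $U$ into a real part
$(A_r,q,D_r,B_r)$ and a complex part $(A_T,D_T,B_T)$, where
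$A_T=A_\theta+iA_\phi$ in an orthonormal frame, and so on. Rotations
multiply the complex part by a phase. Each of $\cH_2$, $\bA\cdot\bD$ and
$\bA\cdot\bB$ is thus the sum of a real quadratic form in the first part and
a Hermitian form in the second.

We claim that in a healthy theory, for any $U_1,\dots,U_p$ not all zero,
\begin{equation}
\sum_j\bA_j\cdot\bD_j=\sum_j\bA_j\cdot\bB_j=0
\quad\Longrightarrow\quad\sum_j\cH_2(U_j)>0 .
\label{eq:claim}
\end{equation}
The three sums do not change if we mix the real parts of the $U_j$ by an
orthogonal $p\times p$ matrix and, independently, their complex parts by a
unitary one. We choose these matrices so that $A_r$ and $A_T$ vanish for all
$j\geq2$. Then $U_2,\dots,U_p$ lie in $\mathcal W$, and by the hypothesis so
does $U_1$. This proves the claim.

By Eq.~\eqref{eq:claim}, the convex hull of the points
$(\cH_2,\bA\cdot\bD,\bA\cdot\bB)\in\mathbb R^3$ with $|U|=1$ misses the ray
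$\{(\tau,0,0):\tau\leq0\}$. The hull is compact, so a plane strictly
separates the two sets. This gives constants $b_0\geq0$, $b_1$ and $b_2$ for
which $b_0\cH_2+b_1\bA\cdot\bD+b_2\bA\cdot\bB$ is positive definite. Setting
$\bA=0$ shows that $b_0>0$. We obtain a version of Finsler's
lemma~\cite{Finsler} with two constraints: \emph{on a static spherical
background, the theory~\eqref{eq:general} is healthy if and only if, at each
point,}
\begin{equation}
\cH_2=\cH_++\gamma\,\bA\cdot\bD+\kappa\,\bA\cdot\bB
\label{eq:decomposition}
\end{equation}
\emph{for some numbers $\gamma$, $\kappa$ and a positive definite form
$\cH_+$.} The ``if'' part holds because the last two terms vanish on
$\mathcal W$.

Only these two terms can make the energy of a healthy theory negative. The
first is the one we have used. The second violates parity and is the
Chern--Simons term of Carroll, Field and Jackiw~\cite{CFJ}. Added to a Proca
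field with constant $\kappa$, it gives $\omega_T^2=k^2+m^2\pm2\kappa k$,
which is negative in a finite band of $k$ when $|\kappa|>m$.

Finally, consider the isometry $(t,\phi)\to(-t,-\phi)$, with coordinates
chosen so that it fixes a given point. It preserves the metric, the
Levi-Civita tensor, the energy-momentum tensor and all static spherical
scalars. It acts on the field as
$U\to(\mathsf R\bA,-q,-\mathsf R\bD,-\mathsf R\bB)$, where $\mathsf R$ is a
reflection, so it reverses both $\bA\cdot\bD$ and $\bA\cdot\bB$. If it
preserves $\cL_2$, then averaging Eq.~\eqref{eq:decomposition} with its
image shows that $\cH_2$ is positive definite.

Hence \emph{if the coefficients in Eq.~\eqref{eq:general} are built
covariantly from the metric, the Levi-Civita tensor, the curvature, the
energy-momentum tensor, static spherical scalars and their derivatives, then
a healthy theory has no growing mode on a static spherical background}. For
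a fluid star, a ghost-free tachyon requires a coupling that is odd in
$u^\mu$.

\section{Conclusions}
\label{sec:conclusions}

The ghost of Ref.~\cite{Silva} is not an unavoidable part of spontaneous
vectorization. In the theory~\eqref{eq:action}, static stars develop a
tachyonic instability with finitely many growing modes, nonlinear terms
bound the growth, and vectorized states of lower energy exist. The
test-field equations are hyperbolic at all amplitudes. Within the
class~\eqref{eq:general}, static spherical stars can behave in this way only
through the two terms in Eq.~\eqref{eq:decomposition}. This explains why
conformal, disformal and curvature couplings have failed.

The price is that matter couples to the vector through its baryon current,
and not only through a Jordan frame metric. We have treated this coupling at
the level of the fluid and have not derived it from microphysics.

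Our results have further limits. Causality and nonlinear stability are
proved for the test field, and the results with backreaction require small
$a$. We have not addressed the free-boundary problem at the stellar surface,
where the theory is GR with a free Proca field. The equations are
quasilinear, so shocks may form, and we have not shown that an evolution
converges to a ground state. We have not determined whether the ground
states are spherical, nor whether exponential growth starts exactly at
$\beta_c$. The hyperbolic formulation given here makes it possible to study
these questions numerically.

\appendix

\section{Hyperbolicity of the coupled system}
\label{app:coupled}

We use the Hamiltonian route to symmetric hyperbolic equations that is
familiar in continuum mechanics~\cite{Peshkov}. In this Appendix the metric
is dynamical, $\bB$, $\bD$ and $q$ are densities, and $\dv$ and $\curl$ are
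the coordinate operators.

Write $\sqrt{-g}J^\mu=\mathcal N(1,v^i)$ and $\cD=\partial_t+\Lie_v$, where
$\Lie$ is the spatial Lie derivative. Define $f=A_t+v^iA_i$ and
$e_i=F_{ti}+v^jF_{ji}$, so that $\bm e=\cD\bA-\nabla f$. The density
$\fL=\sqrt{-g}(\cL-\varepsilon)$ is an algebraic function of
$(\bm v,f,\bm e,\mathcal N,\bA,\bB)$ and $g_{\mu\nu}$. We introduce
\begin{equation}
\bm p=\frac{\partial\fL}{\partial\bm v},\quad
q=-\frac{\partial\fL}{\partial f},\quad
\bD=\frac{\partial\fL}{\partial\bm e},\qquad
\fE=\bm p\cdot\bm v-qf+\bD\cdot\bm e-\fL-\Gamma\,\bA\cdot\bD .
\end{equation}
Here $\Gamma$ is a \emph{fixed} function of position, the value of $N\gamma$
on the GR star. We regard $\fE$ as a function of $Z=(\bm p,Y)$, where
$Y=(\mathcal N,\bA,q,\bD,\bB)$, and write $Q=\partial\fE/\partial Z$.

We first check that the Legendre transform exists and that $\fE$ is convex.
The vector part of $\fL$ is $a^2$ times a smooth function of the fluid
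variables, the metric, $A_\mu/a$ and $F_{\mu\nu}/a$. For
$|A_\mu|,|F_{\mu\nu}|\leq Ka$, it contributes $O(a^2)$ to the fluid block of
the Hessian and $O(a)$ to the mixed block. Up to $O(a)$, the fluid and the
vector can therefore be transformed separately. With the metric of the star,
whose spatial determinant we call $h$, the fluid gives
\begin{equation}
N\sqrt h\,\varepsilon(\mathcal N/\sqrt h)
+\frac{N\bm p^2}{2\sqrt h\,n\varepsilon'}+O(|\bm p|^4).
\end{equation}
Its Hessian at $\bm p=0$ is positive definite, since
$\varepsilon',\varepsilon''>0$. The vector gives $N\sqrt h\,\cH_0$, whose
Hessian is positive definite by Eq.~\eqref{eq:convex}. By continuity and
compactness, $\mathsf H=\partial^2\fE/\partial Z^2$ is positive definite for
small $a$ on the set of states described in Sec.~\ref{sec:back}.

The variable $f$ is a Lagrange multiplier that imposes $q=\dv\bD$. The
matter action then becomes
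\begin{equation}
\int\dd^4x\left(\bm p\cdot\bm v+\bD\cdot\cD\bA-\fE-\Gamma\bA\cdot\bD\right).
\end{equation}
Varying $\bm p$ gives $\bm v=Q_p$. Baryon conservation reads
$\cD\mathcal N=0$. Varying $\bD$ and $\bA$, and taking the curl and the
divergence, we get
\begin{align}
\cD\bA&=-\nabla Q_q+Q_D+\Gamma\bA,&
\cD\bB&=\curl Q_D+\Gamma\bB+\nabla\Gamma\times\bA,\nonumber\\
\cD\bD&=-\curl Q_B-Q_A-\Gamma\bD,&
\cD q&=-\dv Q_A-\Gamma q-\nabla\Gamma\cdot\bD .
\label{eq:coupledY}
\end{align}
The constraints propagate as in Sec.~\ref{sec:field_eqs}, because $\cD$
commutes with $\curl$ and $\dv$.

For the Euler equation we displace the flow lines by $\bm\xi$ and drag all
the matter fields along, so that $\delta\bm v=\cD\bm\xi$ and
$\delta Y=-\Lie_\xi Y$. The term $\bD\cdot\cD\bA$ changes by a divergence,
and we find
\begin{equation}
\int\bm\xi\cdot\cD\bm p
=\int\left[Q_Y\cdot\Lie_\xi Y-(\bA\cdot\bD)\,\bm\xi\cdot\nabla\Gamma\right].
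\end{equation}
Write $\Lie_\xi Y=\xi^j\partial_jY+C^j_k\,\partial_j\xi^k$. The coefficient
$C^j_k$ is $\mathcal N\delta^j_k$ for $\mathcal N$ and similarly for $q$. It
is $A_k\delta^j_i$ for $A_i$. It is $D^i\delta^j_k-D^j\delta^i_k$ for $D^i$
and similarly for $B^i$. Integrating by parts produces the combination
$\partial_kY-\partial_jC^j_k$. By the constraints this equals
$\epsilon_{kil}B^l$ for $A_i$, equals $q\,\delta^i_k$ for $D^i$, and
vanishes for the other fields. Hence
\begin{equation}
\cD p_k=-C^j_k\cdot\partial_jQ_Y
+(Q_A\times\bB+q\,Q_D)_k-(\bA\cdot\bD)\,\partial_k\Gamma .
\label{eq:coupledp}
\end{equation}

Expanding the Lie derivatives and using $\bm v=Q_p$, the matter equations
take the form
\begin{equation}
(\partial_t+v^j\partial_j)Z+\mathsf T^j\partial_jQ=\text{undifferentiated terms}.
\end{equation}
The $YY$ block of $\mathsf T^j$ is $-\mathsf S^j$ from
Eq.~\eqref{eq:symbol}, extended by zero on $\mathcal N$. The $Yp$ and $pY$
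blocks are $C^j$ and its transpose. The $pp$ block is
$p_l\delta^j_k+p_k\delta^j_l$. Thus $\mathsf T^j$ is symmetric. Since
$\partial_jQ=\mathsf H\,\partial_jZ$ up to terms that are algebraic in $Z$,
$g$ and $\partial g$, multiplying by $\mathsf H$ gives a symmetric
hyperbolic system.

In generalized harmonic gauge, Einstein's equations are a symmetric
hyperbolic system for $(g,\partial g)$. Their source is algebraic in $g$ and
$Z$, because $\fL$ contains no derivatives of the metric. The two systems
are therefore coupled only through undifferentiated terms, and the whole is
symmetric hyperbolic. The matter equations imply
$\nabla_\mu T^{\mu\nu}=0$, so the gauge constraints propagate as in GR.
Local well-posedness follows from Ref.~\cite{Kato}.

\section{Self-gravitating vectorized stars}
\label{app:stars}

We measure the vector field in units of $a$, so that $s=\sqrt{1+A^2}-1$ and
the total energy density is $\cE=\varepsilon+a^2\cH$. For static radial
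fields and the metric~\eqref{eq:metric}, the action per unit time reduces to
\begin{equation}
\int\dd r\,N\Lambda\left(\mu'-4\pi r^2\cE\right).
\end{equation}
The independent variables are $N\Lambda$, $\mu$, $\Phi=r^2D$, the coordinate
component $\Lambda A$, and the enclosed baryon number $b(r)$. In terms of
them $q=\Phi'/(\Lambda r^2)$ and $n=b'/(4\pi r^2\Lambda)$. With
$\psi=Nq/M^2=-A_t$ and $\cE_n=\partial\cE/\partial n$, the field equations
are
\begin{subequations}
\label{eq:static}
\begin{gather}
\mu'=4\pi r^2\cE,\qquad
(\ln N\Lambda)'=4\pi r\Lambda^2\Big(n\cE_n+\frac{a^2q^2}{M^2}\Big),\qquad
N\cE_n=\text{const where }n>0,
\label{eq:staticg}\\
W'(A)+\gamma D=0,\qquad
\Phi'=\frac{\Lambda r^2M^2}{N}\psi,\qquad
\psi'=N\Lambda(D+\gamma A).
\label{eq:staticv}
\end{gather}
\end{subequations}
Both $A_t$ and $A_r$ are nonzero, so we must also check the $tr$ Einstein
equation. To first order, a variation $\delta g^{tr}$ leaves $\sqrt{-g}$,
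$n$, $\varphi$ and $E$ fixed and shifts $A$ by $\Lambda A_t\,\delta g^{tr}$.
By Eq.~\eqref{eq:L31}, $T_{tr}\propto A_t(W'+\gamma D)=0$. The angular
equations follow from the Bianchi identity.

We fix $N(0)$ and $n(0)$ at their GR values, set $\mu(0)=\Phi(0)=0$, and
shoot in $\sigma=\psi(0)>0$. By Eq.~\eqref{eq:convex}, $A$ is a globally
Lipschitz function of $D$. At $a=0$ the star is the GR one, and the solution
exists for all $r$.

For small $a$ and bounded $\sigma$, the solution exists on any fixed finite
interval and depends continuously on $(\sigma,a)$. Three points enter here.
First, $N\cE_n={\rm const}$ can be solved for $n$, because $\varepsilon''>0$
and the $O(a^2)$ correction vanishes for $n\leq n_0$. Second, the integral
form of Eqs.~\eqref{eq:static} is a contraction near $r=0$. Third, near the
surface $n$ is a continuous function of $N$ alone and $N'>0$, so we can use
$N$ as the independent variable to cross it.

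Assume that the GR star has a growing monopole mode. By Sturm's comparison
theorem, the regular static solution of the linear monopole equation changes
sign. Choose a radius $r_2$ beyond this zero and outside the star. Define
\begin{align}
\Sigma_-&=\{\sigma:\ \Phi<0\text{ somewhere}\},\nonumber\\
\Sigma_+&=\{\sigma:\ \Phi>0\text{ on }(0,r]\text{ and }\psi(r)>0
\text{ for some }r\geq r_2\}.
\end{align}
Both conditions are open in $(\sigma,a)$; near the center this follows from
$\Phi/r^3\to M^2\sigma/(3N_c)$. The two sets are disjoint, because in vacuum
$A=0$, and Eq.~\eqref{eq:staticv} then keeps $\Phi$ and $\psi$ positive once
both are.

At $a=0$ the solution divided by $\sigma$ tends to the linear one as
$\sigma\to0$, so some small $\sigma_-$ lies in $\Sigma_-$. On the other
hand, $W'=M^2A-\gamma^2s'$ with $|s'|<1$. As long as $D\geq0$ we therefore
have
\begin{equation}
D+\gamma A=\frac{m^2D+\gamma^3s'}{M^2}\geq-\gamma .
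\end{equation}
Any $\sigma_+>\int N\Lambda\gamma\,\dd r$ thus keeps $\psi$ and $\Phi$
positive, and lies in $\Sigma_+$. Both statements persist for small $a$.
Since an interval is connected, some $\sigma_*$ between $\sigma_-$ and
$\sigma_+$ lies in neither set.

For this solution $\Phi\geq0$. If $\Phi$ vanished at some $r>0$, then so
would $\Phi'$ and $\psi$, and uniqueness would force $\sigma_*=0$. Hence
$\Phi>0$, and $\psi\leq0$ for $r\geq r_2$. In that region $|\Phi|$ and
$|\psi|$ do not increase, $N\Lambda$ does not decrease, and
$(\Phi\psi)'=2N\Lambda r^2\cH$. Integrating, we find
\begin{equation}
\mu(r)-\mu(r_2)=4\pi a^2\int_{r_2}^rr^2\cH\,\dd r
\leq2\pi a^2\left.\frac{|\Phi\psi|}{N\Lambda}\right|_{r_2}=O(a^2).
\end{equation}
For small $a$, therefore, $2\mu/r$ stays bounded away from $1$. The bound on
$\int r^2\cH\,\dd r$ and Eq.~\eqref{eq:staticg} then show that $N\Lambda$ is
bounded. The solution extends to infinity, where $\mu$ and $N$ have finite
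positive limits. After rescaling $t$, it is an asymptotically flat
vectorized star. Its vector field is $O(a)$ in the original units, and its
metric and density tend to those of the GR star, so
Appendix~\ref{app:coupled} applies to it.

It remains to identify the limit $a\to0$. By openness, any limit point of
$\sigma_*$ lies in neither set at $a=0$. It gives a test-field solution
$U_*$ of finite energy with $D_*>0$ for $r>0$. Let $W^*$ be the Legendre
transform of $W$, so that $\min_A(W+\gamma AD)=-W^*(\gamma D)$. Where
$\gamma>0$, the ratio $W'(A)/A$ increases strictly with $|A|$, so $W^*(y)$
is a strictly concave function of $y^2$. With $y_*=\gamma D_*$ and
$G=A_*/W'(A_*)$, this means
\begin{equation}
W^*(y)\leq W^*(y_*)+\tfrac12G\,(y^2-y_*^2).
\label{eq:concave}
\end{equation}
Consider the quadratic form
\begin{equation}
\mathcal Q[D]=\frac12\int N\left[(1-\gamma^2G)D^2+\frac{q^2}{M^2}\right]\dd V .
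\end{equation}
By Eq.~\eqref{eq:staticv}, $D_*$ is a zero mode of $\mathcal Q$. It has no
nodes, so $\mathcal Q\geq0$, with equality only on multiples of $D_*$.
Equation~\eqref{eq:concave} now gives $H[U]\geq H[U_*]+\mathcal Q[D]$ for
every spherical $U$, and strict concavity shows that $H[U]=H[U_*]$ only for
$U=\pm U_*$. Thus $\pm U_*$ are the only spherical ground states. The
argument of Sec.~\ref{sec:ground}, restricted to spherical fields, shows
that this pair is stable against spherical test-field perturbations.

\begin{thebibliography}{99}

\bibitem{DEF} T.~Damour and G.~Esposito-Far\`ese,
Phys. Rev. Lett. \textbf{70}, 2220 (1993).

\bibitem{Review} D.~D.~Doneva, F.~M.~Ramazano\u{g}lu, H.~O.~Silva,
T.~P.~Sotiriou, and S.~S.~Yazadjiev,
Rev. Mod. Phys. \textbf{96}, 015004 (2024), arXiv:2211.01766.

\bibitem{Ramazanoglu} F.~M.~Ramazano\u{g}lu,
Phys. Rev. D \textbf{96}, 064009 (2017), arXiv:1706.01056.

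\bibitem{Annulli} L.~Annulli, V.~Cardoso, and L.~Gualtieri,
Phys. Rev. D \textbf{99}, 044038 (2019), arXiv:1901.02461.

\bibitem{Minamitsuji} M.~Minamitsuji,
Phys. Rev. D \textbf{101}, 104044 (2020), arXiv:2003.11885.

\bibitem{Barton} S.~Barton, B.~Hartmann, B.~Kleihaus, and J.~Kunz,
Phys. Lett. B \textbf{817}, 136336 (2021), arXiv:2103.01651.

\bibitem{Silva} H.~O.~Silva, A.~Coates, F.~M.~Ramazano\u{g}lu, and
T.~P.~Sotiriou, Phys. Rev. D \textbf{105}, 024046 (2022), arXiv:2110.04594.

\bibitem{GHZ} S.~Garcia-Saenz, A.~Held, and J.~Zhang,
Phys. Rev. Lett. \textbf{127}, 131104 (2021), arXiv:2104.08049.

\bibitem{Demirboga} E.~S.~Demirbo\u{g}a, A.~Coates, and
F.~M.~Ramazano\u{g}lu, Phys. Rev. D \textbf{105}, 024057 (2022),
arXiv:2112.04269.

\bibitem{Mou} Z.-G.~Mou and H.-Y.~Zhang,
Phys. Rev. Lett. \textbf{129}, 151101 (2022), arXiv:2204.11324.

\bibitem{Clough} K.~Clough, T.~Helfer, H.~Witek, and E.~Berti,
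Phys. Rev. Lett. \textbf{129}, 151102 (2022), arXiv:2204.10868.

\bibitem{Coates} A.~Coates and F.~M.~Ramazano\u{g}lu,
Phys. Rev. Lett. \textbf{129}, 151103 (2022), arXiv:2205.07784.

\bibitem{Chiang} H.-W.~Chiang, S.~Garcia-Saenz, and A.~Sang,
``No-go theorem for spontaneous vectorization,'' arXiv:2605.13920.

\bibitem{Ozinan} M.~\"Ozinan and F.~M.~Ramazano\u{g}lu,
``Vectorization without pathologies,'' arXiv:2612.04485.

\bibitem{LNW} K.~Lee, V.~P.~Nair, and E.~J.~Weinberg,
Phys. Rev. Lett. \textbf{68}, 1100 (1992).

\bibitem{Ratra} B.~Ratra, Astrophys. J. Lett. \textbf{391}, L1 (1992).

\bibitem{DKW} K.~Dimopoulos, M.~Kar\v{c}iauskas, and J.~M.~Wagstaff,
Phys. Lett. B \textbf{683}, 298 (2010), arXiv:0909.0475.

\bibitem{AC} N.~Andersson and G.~L.~Comer,
Living Rev. Relativ. \textbf{24}, 3 (2021).

\bibitem{FL} K.~O.~Friedrichs and P.~D.~Lax,
Proc. Natl. Acad. Sci. USA \textbf{68}, 1686 (1971).

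\bibitem{Kato} T.~Kato, Arch. Ration. Mech. Anal. \textbf{58}, 181 (1975).

\bibitem{Murat} F.~Murat,
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{5}, 489 (1978).

\bibitem{Tartar} L.~Tartar, in \emph{Nonlinear Analysis and Mechanics:
Heriot-Watt Symposium}, Vol.~IV (Pitman, 1979), p.~136.

\bibitem{CL} T.~Cazenave and P.-L.~Lions,
Commun. Math. Phys. \textbf{85}, 549 (1982).

\bibitem{Finsler} P.~Finsler, Comment. Math. Helv. \textbf{9}, 188 (1937).

\bibitem{CFJ} S.~M.~Carroll, G.~B.~Field, and R.~Jackiw,
Phys. Rev. D \textbf{41}, 1231 (1990).

\bibitem{Peshkov} I.~Peshkov, M.~Pavelka, E.~Romenski, and M.~Grmela,
Continuum Mech. Thermodyn. \textbf{30}, 1343 (2018), arXiv:1710.00058.

\end{thebibliography}

\end{document}
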